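# Super Gromov–Witten invariants of all genera: Reconstruction, target curves and Painlevé VI

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this article we construct super Gromov–Witten invariants of every smooth projective variety, in all genera and with Neveu–Schwarz and Ramond punctures, and prove that they form a cohomological field theory. We express them by a closed formula in classical descendant invariants and identify super quantum cohomology with big quantum cohomology in new coordinates. Furthermore, we compute the theory for projective spaces in genus zero and for curves in all genera. The equivariant partition function of the projective line turns out to be a Virasoro conformal block of central charge one, and hence yields a tau function of Painlevé VI.

**Contents**

1. Introduction
2. The virtual class of super stable maps
3. Reconstruction and super quantum cohomology
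4. Target curves
5. The projective line and Painlevé VI

## 1 Introduction

In this article we define and compute Gromov–Witten invariants of maps from super Riemann surfaces to a smooth projective variety $X$.

Super $J$-holomorphic curves go back to Keßler, Sheshmani, and Yau (2019). Super stable maps of genus zero were constructed in Keßler, Sheshmani, and Yau (2020), where a virtual fundamental cycle, super Gromov–Witten invariants and super quantum cohomology are named as the goal. Invariants were then proposed in Keßler, Sheshmani, and Yau (2023) by postulating a torus localization formula, see also Sheshmani, Yau, and Zhou (2025). That proposal covers genus zero, Neveu–Schwarz punctures and convex targets. It depends on the conjecture that the odd normal bundles of the strata form one vector bundle, and it was evaluated in degree one for small projective spaces. The resulting invariants were expected not to reduce directly to known ones.

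In algebraic supergeometry, the moduli superstacks of stable supercurves and super stable maps are due to Felder, Kazhdan, and Polishchuk (2020) and Bruzzo and Hernández Ruipérez (2025). A perfect obstruction theory was recently found by Bruzzo et al. (2026). When the target is a point, integration over the odd directions leads to the $\Theta$-classes, see Stanford and Witten (2020), Norbury (2023) and Dang (2026).

To be more precise, the bosonic truncation of the superstack $\overline{\mathcal M}_{g,\sigma}(X,\beta)$ of super stable maps parametrizes stable maps $f\colon C\to X$ with a spin structure $L$. We show that its virtual normal bundle is

$$N=R\pi_*(L\otimes f^*T_X)-R\pi_*(L\otimes\omega_{\log}^{-1}).$$

For every multiplicative characteristic class $c$ we obtain a virtual class $[\overline{\mathcal M}_{g,\sigma}(X,\beta)]_c$ by capping with $c(N)$. The inverse equivariant Euler class gives the invariants of Keßler, Sheshmani, and Yau, whose conjectured bundle we construct in Corollary 2.2.3. The Euler class corresponds to Berezin integration.

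**Theorem 2.4.1.** *For every smooth projective variety $X$ and every $c$, the classes $[\overline{\mathcal M}_{g,\sigma}(X,\beta)]_c$ define a cohomological field theory on $H^*(X)\oplus H^*(X)$.*

The second main result determines this theory.

**Theorems 3.2.1 and 3.3.2.** *The class $[\overline{\mathcal M}_{g,\sigma}(X,\beta)]_c$ is an explicit sum over graphs of tautological classes capped with classical virtual classes. Consequently, every super Gromov–Witten invariant of genus $g$ is a universal polynomial in classical descendant invariants of genus at most $g$. Super quantum cohomology is isomorphic to big quantum cohomology by a formal change of coordinates.*

The reduction is far from trivial, and it brings new structures to light. In Theorem 3.4.1 we find that the Euler class invariants of $\mathbb P^m$ in genus zero are the normalized periods of the mirror of the Calabi–Yau intersection of $m+1$ quadrics in $\mathbb P^{2m+1}$.

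The even and odd virtual dimensions agree in all genera precisely when $X$ is a curve. To describe the answer in that case, attach to the box $(i,j)$ of a partition the number $\xi_\square=a+j-i$, and let $\operatorname{hk}(\lambda)$ be the product of the hook lengths of $\lambda$. For two partitions and a function $\mathsf m$ put

$$A_{\mathsf m}(\lambda,\nu)=\frac1{\operatorname{hk}(\lambda)\operatorname{hk}(\nu)}\prod_{\square\in\lambda\sqcup\nu}\frac{\mathsf m(\xi_\square)}{a+\xi_\square}\prod_{\square\in\lambda,\ \square'\in\nu}\frac{(\xi_\square+\xi_{\square'})^2}{(\xi_\square+\xi_{\square'})^2-1}.\tag{1.1}$$

Let $F_{g,d}$ be the virtual Euler number of $N$ for unpunctured maps of genus $g$ and degree $d$, and $Z=\exp\sum_{g\ge0,d\ge1}a^{2-2g}Q^dF_{g,d}$.

**Corollary 4.2.2.** *For a curve of Euler characteristic $\chi$,*

$$Z=\sum_{\lambda,\nu}Q^{|\lambda|+|\nu|}A_{\mathsf m}(\lambda,\nu)^\chi,\qquad \mathsf m(\xi)=\exp\Big(2\int_{-1/2}^{1/2}\log(\xi+v)\,dv\Big).$$

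For $X=\mathbb P^1$ one can instead define the Euler numbers by the rotation of the target, which acts on the superstack itself.

**Theorem 5.3.1.** *The equivariant partition function of $\mathbb P^1$ is $\sum Q^{|\lambda|+|\nu|}A_{\mathsf m}(\lambda,\nu)^2$ with $\mathsf m(\xi)=\xi^2-\frac1{16}$. This is the four-point Virasoro conformal block with central charge $1$, internal dimension $a^2$, external dimensions $\frac1{16},0,0,\frac1{16}$ and cross-ratio $Q$.*

Thus the classical relation between $\mathbb P^1$ and abelian gauge theory (Losev, Marshakov, and Nekrasov 2003) becomes a relation with the superconformal $SU(2)$ theory with four flavours.

The method of Chapter 3 is that of Mumford (1983), Faber and Pandharipande (2000) and Coates and Givental (2007). The closest earlier results are those of Chiodo (2008) and Chiodo and Zvonkine (2007), who treat $R\pi_*L$ without a bundle from the target, and the twisting formulas of Tonita (2014). We point out that our targets are algebraic, and that the odd directions are integrated out by a characteristic class. Neither non-integrable almost complex structures nor the construction of a Berezin measure are treated here.

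In Chapter 2, we construct the virtual class and prove the gluing axiom. In Chapter 3, we derive the graph formula and its consequences in genus zero. Target curves are solved in Chapter 4. In Chapter 5, we compute the equivariant theory of $\mathbb P^1$ by means of an ELSV formula for a Jacobi ensemble.

## 2 The virtual class of super stable maps

In this chapter we define super Gromov–Witten invariants. Section 2.1 fixes the notation and Section 2.2 identifies the odd directions. The virtual class is defined in Section 2.3 and glued in Section 2.4. We work over $\mathbb C$ and use rational coefficients.

### 2.1 Super stable maps and stable spin maps

We use prestable supercurves in the sense of Felder, Kazhdan, and Polishchuk (2020, Section 2). Each of the $n$ punctures has a type $\sigma_i\in\{\mathrm{NS},\mathrm R\}$. A super stable map is a map from a prestable supercurve to $X$ whose reduction is stable. These maps form a Deligne–Mumford superstack $\overline{\mathcal M}=\overline{\mathcal M}_{g,\sigma}(X,\beta)$. By Bruzzo et al. (2026) it has a quasi-smooth derived enhancement $\mathbb R\overline{\mathcal M}$, which is open in the derived mapping stack of the universal prestable supercurve.

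Over a base without odd functions, a prestable supercurve has structure sheaf $\mathcal O_C\oplus\Pi L$. Here $\pi\colon C\to B$ is a prestable curve and $L$ is a spin structure: a relatively torsion-free sheaf of rank one with an isomorphism $L\simeq\mathcal Hom(L,\omega(D_{\mathrm R}))$, where $D_{\mathrm R}$ is the divisor of Ramond punctures. A node has type R if $L$ is locally free there, and type NS otherwise. Every map to $X$ factors over $C$. Hence the bosonic truncation of $\overline{\mathcal M}$ is the stack of stable spin maps of Jarvis, Kimura, and Vaintrob (2000),

$$\overline S=\mathfrak S_{g,\sigma}\times_{\mathfrak M_{g,n}}\overline M,\qquad \overline M=\overline M_{g,n}(X,\beta).$$

Here $\mathfrak S_{g,\sigma}$ and $\mathfrak M_{g,n}$ are the stacks of prestable spin curves and prestable curves. The same argument applies to the derived enhancements. We write $p\colon\overline S\to\overline M$ for the projection.

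A graph $\Gamma$ always means the dual graph of a stable map, with a genus and a homology class at each vertex. Let $\iota_\Gamma\colon\overline M_\Gamma\to\overline M$ be the gluing map and $\iota_\Gamma^!$ the Gysin map of $\prod_v\mathfrak M_v\to\mathfrak M_{g,n}$. By Behrend (1997),

$$[\overline M_\Gamma]^{vir}:=\iota_\Gamma^![\overline M]^{vir}=\operatorname{diag}^!\prod_v[\overline M_v]^{vir}.$$

We need the following facts from Cornalba (1989) and Jarvis (2000). They extend from stable to prestable curves by adding Neveu–Schwarz punctures, which does not change $L$.

i) The stack $\mathfrak S_{g,\sigma}$ is smooth. It is empty if the number of Ramond punctures is odd. Otherwise it is proper, flat and quasi-finite of degree $2^{2g-1}$ over $\mathfrak M_{g,n}$. For a local coordinate $t$ on $\mathfrak S_{g,\sigma}$, the universal curve is $xy=t$ at a Ramond node and $xy=t^2$ at a Neveu–Schwarz node.

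ii) Let $q\colon\tilde C\to C$ be the blow-up of the Neveu–Schwarz nodes of the universal curve, with exceptional divisor $E$. There is a line bundle $\tilde L$ with $\tilde L^2=q^*\omega(D_{\mathrm R})(-E)$ and $Rq_*\tilde L=L$, compatibly with base change.

iii) The pullback of $\mathfrak S_{g,\sigma}$ to $\prod_v\mathfrak M_v$ is a disjoint union indexed by the types $\sigma_e$ of the edges. A part with $k$ Neveu–Schwarz edges and $l$ Ramond edges has multiplicity $2^k$, and its reduction is étale of degree $2^l$ over $\prod_v\mathfrak S_v$.

By i), the virtual class of $\overline S$ is the flat pullback $p^*[\overline M]^{vir}$.

### 2.2 The virtual normal bundle

In this section we describe the odd part of the obstruction theory. Let $\omega_{\log}$ be $\omega$ twisted by all punctures.

**Definition 2.2.1.** The virtual normal bundle is the perfect complex

$$N=R\pi_*\big[L\otimes\omega_{\log}^{-1}\xrightarrow{\ df\ }L\otimes f^*T_X\big]$$

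on $\overline S$, where the two sheaves sit in degrees $-1$ and $0$.

**Proposition 2.2.2.** *The odd part of the tangent complex of $\mathbb R\overline{\mathcal M}$ along $\overline S$ has the same class in $K$-theory as $N$.*

*Proof.* The tangent complex relative to the superstack of prestable supercurves is $R\pi_*\Phi^*T_X$, where $\Phi$ is the universal map. Over $\overline S$ its odd part is $R\pi_*(L\otimes f^*T_X)$.

It remains to consider odd first-order deformations of the universal supercurve over $\mathfrak S_{g,\sigma}$. They are locally trivial, because the miniversal deformations of both kinds of nodes have an even base (Felder, Kazhdan, and Polishchuk 2020, Section 3). Hence they are the torsors under the sheaf of odd superconformal vector fields that preserve the punctures.

In superconformal coordinates such a field is $h(z)(\partial_\theta-\theta\partial_z)$, with $h$ vanishing at Neveu–Schwarz punctures. At a Ramond puncture it is $h(z)(\partial_\theta-z\theta\partial_z)$. Away from the nodes the sheaf is therefore $L\otimes\omega_{\log}^{-1}$. The nodes have codimension two and $\mathcal O_C\oplus\Pi L$ is Cohen–Macaulay, so the identification extends over them. The deformations of the domain thus contribute $R\pi_*(L\otimes\omega_{\log}^{-1})[1]$. ∎

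The sheaf $L\otimes\omega_{\log}^{-1}$ has negative degree on every contracted component, and $df$ is injective on the others. Consequently, the fibers of $N$ have cohomology only in degrees $0$ and $1$. If $X$ is a point, $N$ is a vector bundle $N_{g,\sigma}$.

**Corollary 2.2.3.** *Let $X$ be convex, $g=0$ and all punctures of type NS. Then $N$ is a vector bundle of rank $\langle c_1(T_X),\beta\rangle+n-2$. On a family of constant tree type, with spinor bundles $S_v$ on the components $C_v$, it is the cokernel of*

$$\bigoplus_vH^0(S_v)\longrightarrow\bigoplus_v\Big(H^0(S_v^\vee\otimes f^*T_X)\oplus\bigoplus_{x\in C_v\text{ special}}S_v|_x\Big).$$

*Proof.* Every component has an even number of Ramond points, so all nodes of the tree have type NS. Hence $L$ is the direct sum of the $S_v^\vee\simeq\mathcal O(-1)$. By convexity $f^*T_X|_{C_v}$ is a sum of line bundles of non-negative degree. Thus $H^1(L\otimes f^*T_X)=0$ and $N$ is a vector bundle. Finally, $L\otimes\omega_{\log}^{-1}$ is the kernel of the evaluation of $\bigoplus S_v$ at the special points, which gives the presentation and the rank. ∎

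This is the extension of the normal bundles of the strata conjectured in Keßler, Sheshmani, and Yau (2023).

### 2.3 Definition of the virtual class

In general no torus rescales the odd directions of $\overline{\mathcal M}$, since supermoduli spaces need not be split (Donagi and Witten 2015). However, the associated graded space always carries such an action, and it is determined by $N$.

**Proposition 2.3.1.** *The structure sheaf of $\mathbb R\overline{\mathcal M}$ has a canonical filtration whose graded pieces satisfy, in the Grothendieck group of coherent sheaves on $\overline S$,*

$$\sum_{k\ge0}y^k[\operatorname{gr}^k\mathcal O_{\mathbb R\overline{\mathcal M}}]=[\mathcal O^{vir}_{\overline S}]\cdot\sum_{k\ge0} y^k\Lambda^kN^\vee.$$

*Proof.* Locally $\mathbb R\overline{\mathcal M}$ is the spectrum of a semi-free differential graded superalgebra $A$. The ideal $I$ generated by the elements of odd parity is preserved by the differential. The quotient $A/I$ is a semi-free model of the derived bosonic truncation. Moreover, $I/I^2$ is the odd part of $\mathbb L_A\otimes A/I$, and $I^k/I^{k+1}$ is its $k$-th supersymmetric power. These descriptions are natural in $A$ and invariant under quasi-isomorphisms of semi-free algebras, so they glue. Supersymmetric powers of an odd complex are exterior powers, and the claim follows from Proposition 2.2.2. ∎

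Let $c$ be the multiplicative characteristic class whose value on a line bundle with first Chern class $x$ is

$$c(x)=e^{s(x)},\qquad s(x)=\sum_{k\ge1}s_k\frac{x^k}{k!}.$$

We treat $s_k$ as a formal variable of weight $k$.

**Definition 2.3.2.** The virtual class of $\overline{\mathcal M}$ with respect to $c$ is

$$[\overline{\mathcal M}]_c=p_*\Big(c(N)\prod_{\sigma_i=\mathrm R}\operatorname{ev}_i^*c(T_X)^{-1/2}\cap p^*[\overline M]^{vir}\Big)\in H_*(\overline M)[s_1,s_2,\dots].$$

For $\mathbf t_i\in H^*(X)[z]$, the super Gromov–Witten invariant $\langle\mathbf t_1,\dots,\mathbf t_n\rangle^c_{g,\sigma,\beta}$ is the integral of $\prod_i\mathbf t_i(\psi_i)$ over $[\overline{\mathcal M}]_c$.

Here and below, coefficients in $H^*(X)$ are pulled back along the relevant evaluation map. Brackets without superscript denote classical invariants.

**Example 2.3.3.** For $c(x)=(1+x/\kappa)^{-1}$ the class $\kappa^{-\operatorname{rk}N}c(N)$ is the inverse equivariant Euler class. In the situation of Corollary 2.2.3 we recover the invariants of Keßler, Sheshmani, and Yau (2023), up to normalization.

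For $c(x)=1+x/\kappa$ we obtain the equivariant Euler class. On a compact symplectic supermanifold, Berezin integration over the odd directions inserts the Euler class of the normal bundle, see Stanford and Witten (2020, Appendix A).

The class $c(x)=(1+ye^{-x})/(1+y)$ gives the Chern character of the second factor in Proposition 2.3.1, divided by $(1+y)^{\operatorname{rk}N}$.

### 2.4 Gluing

Let $\mathcal V=H^*(X)e_{\mathrm{NS}}\oplus H^*(X)e_{\mathrm R}$ with the pairing $(\alpha e_\sigma,\alpha'e_{\sigma'})=\frac12\delta_{\sigma\sigma'}\int_X\alpha\alpha'$. For $2g-2+n>0$ let $\operatorname{st}\colon\overline M\to\overline M_{g,n}$ be the stabilization and

$$\Omega_{g,n}(\alpha_1e_{\sigma_1},\dots,\alpha_ne_{\sigma_n})=\sum_\beta Q^\beta\operatorname{st}_*\Big(\prod_i\operatorname{ev}_i^*\alpha_i\cap[\overline{\mathcal M}_{g,\sigma}(X,\beta)]_c\Big).$$

**Theorem 2.4.1.** *For every graph $\Gamma$ with $k$ edges,*

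$$\iota_\Gamma^![\overline{\mathcal M}]_c=2^k\sum_{(\sigma_e)}\operatorname{diag}^!\prod_v[\overline{\mathcal M}_v]_c.$$

*The classes $\Omega_{g,n}$ form a cohomological field theory on $\mathcal V$, that is, they are $S_n$-equivariant and satisfy both gluing axioms.*

*Proof.* Fix the types of the edges and work over the corresponding reduced stack in iii). Let $\nu$ normalize the nodes of $\Gamma$, and let $L'$ be the induced spin structure. There is an exact sequence

$$0\to L\to\nu_*L'\to\bigoplus_{\sigma_e=\mathrm R}L_e\to0,$$

where $L_e$ is the fiber at the node $e$. We have $\nu^*\omega_{\log}=\omega_{\log}$, and the residue trivializes $\omega_{\log}$ and $L_e^2$ along the node. Hence in $K$-theory

$$N=\sum_vN_v-\sum_{\sigma_e=\mathrm R}L_e\otimes(\operatorname{ev}_e^*T_X-1),\qquad c_1(L_e)=0.\tag{2.4.2}$$

A Ramond edge thus contributes $\operatorname{ev}_e^*c(T_X)^{-1}$, which is the product of the factors that Definition 2.3.2 assigns to its two ends. By iii) every edge contributes a factor $2$, as a multiplicity or as a degree. This proves the formula.

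Equivariance is clear. For a stable graph with one edge, $\prod_v\mathfrak M_v$ is finite of degree one over the pullback of $\prod_v\overline M_{g_v,n_v}\to\overline M_{g,n}$ to $\mathfrak M_{g,n}$, see the proof of the isogeny axiom in Behrend (1997). The gluing axioms therefore follow from the case $k=1$ by pushforward. ∎

## 3 Reconstruction and super quantum cohomology

In this chapter we express the invariants through classical ones. We compute $\operatorname{ch}N$ in Section 3.1 and exponentiate it in Section 3.2. Sections 3.3 and 3.4 treat genus zero.

### 3.1 The Chern character of the virtual normal bundle

Let $K=c_1(\omega_{\log})$ and $\gamma=\operatorname{ch}T_X-1$. We need the odd power series

$$b_{\mathrm{NS}}(z)=\frac1{2\sinh(z/2)}-\frac1z,\qquad b_{\mathrm R}(z)=\frac12\coth\frac z2-\frac1z.$$

Let $\iota$ be the base change to $\overline S$ of the stack of prestable curves with a chosen node and an ordering of its branches. On it we have the cotangent classes $\psi,\psi'$ of the branches and the locally constant type $\sigma$ of the node. We write $\iota_*\xi$ for the operator $\alpha\mapsto\iota_*(\xi\cap\iota^!\alpha)$.

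**Proposition 3.1.1.** *We have*

$$\begin{aligned}\operatorname{ch}N-\frac12\sum_{\sigma_i=\mathrm R}\operatorname{ev}_i^*\gamma={}&\pi_*\big(Ke^{-K/2}+\gamma+\gamma Kb_{\mathrm{NS}}(K)\big)-\sum_i\gamma\,b_{\sigma_i}(\psi_i)\\&+\frac12\iota_*\Big(\gamma\,\frac{b_\sigma(\psi)+b_\sigma(\psi')}{\psi+\psi'}\Big).\end{aligned}$$

*Proof.* By ii) and Grothendieck–Riemann–Roch for the family of nodal curves $\pi\circ q$,

$$\operatorname{ch}N=\pi_*\big((f^*\operatorname{ch}T_X-e^{-K})\,\Upsilon\big),\qquad\Upsilon=q_*(\operatorname{ch}\tilde L\cdot\operatorname{td}_{\pi\circ q}).$$

The universal curve is induced from a smooth Deligne–Mumford stack that is smooth over $\mathfrak M_{g,n}$, see Faber and Pandharipande (2000, proof of Proposition 1). We may compute $\Upsilon$ over its pullback to $\mathfrak S_{g,\sigma}$, where $\tilde C$ is smooth. With $k=c_1(\omega)$ and $j$ the inclusion of the nodes of $\tilde C$, Mumford's formula for the Todd class gives

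$$\operatorname{ch}\tilde L\cdot\operatorname{td}_{\pi\circ q}=e^{(k+D_{\mathrm R}-E)/2}\Big(\frac k{e^k-1}+j_*\frac{b_{\mathrm R}(\psi)+b_{\mathrm R}(\psi')}{\psi+\psi'}\Big).$$

The classes $k$ and $D_{\mathrm R}$ vanish on $E$ and on the nodes. Hence $\Upsilon$ is the sum of $e^{(k+D_{\mathrm R})/2}k/(e^k-1)$, of Mumford's term at the Ramond nodes, and of a term at the Neveu–Schwarz nodes.

In the first summand substitute $k=K-\sum D_i$, where the $D_i$ are the punctures. Since $KD_i=0$ and $D_i^2=-\psi_iD_i$, it equals

$$1+Kb_{\mathrm{NS}}(K)-\sum_iD_i\,b_{\sigma_i}(\psi_i)+\tfrac12D_{\mathrm R}.$$

Over a Neveu–Schwarz node with cotangent classes $\psi,\psi'$, the divisor $E$ is a $\mathbb P^1$-bundle. It meets the two branches in two sections, on which the class $E$ restricts to $-\psi$ and $-\psi'$. By i) the conormal class of $\{t=0\}$ is $(\psi+\psi')/2$. The cotangent classes of the fibers of $E$ at the two sections are therefore $\pm\delta$ with $\delta=(\psi'-\psi)/2$. Pushing forward $e^{-E/2}-1$ and the terms of the two nodes on $E$, we obtain

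$$\frac1\delta\Big(\frac{e^{\psi/2}-1}\psi-\frac{e^{\psi'/2}-1}{\psi'}\Big)+\frac{e^{\psi/2}(b_{\mathrm R}(\psi)+b_{\mathrm R}(\delta))+e^{\psi'/2}(b_{\mathrm R}(\psi')-b_{\mathrm R}(\delta))}{(\psi+\psi')/2}.$$

The terms $-1/z$ of $b_{\mathrm R}$ cancel the exponentials in the first bracket. Using $(e^{\psi'/2}-e^{\psi/2})\coth(\delta/2)=e^{\psi/2}+e^{\psi'/2}$, the expression becomes

$$2\,\frac{b_{\mathrm{NS}}(\psi)+b_{\mathrm{NS}}(\psi')}{\psi+\psi'}.$$

The factor $2$ is the multiplicity in iii) and is absorbed by $\iota^!$.

Finally, multiply by $f^*\operatorname{ch}T_X-e^{-K}=\gamma+(1-e^{-K})$. The class $K$ vanishes on punctures and nodes, and $(1-e^{-K})(1+Kb_{\mathrm{NS}}(K))=Ke^{-K/2}$. ∎

### 3.2 The graph formula

For a series $\xi$ in $z$ and in cohomology classes let $\mathsf s(\xi)=\sum_{k\ge1}s_k\xi_k$, where $\xi_k$ is the part of complex degree $k$ and $\deg z=1$. Put

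$$r_\sigma(z)=\mathsf s(\gamma\,b_\sigma(z)),\qquad\rho=\sum_{k\ge1}s_k\gamma_{k+1},\qquad\phi(z)=\rho+z\,r_{\mathrm{NS}}(z)+z\,s(-z/2),$$

and let $\varkappa=\pi_*\phi(K)$ on any moduli space of stable maps.

**Theorem 3.2.1.** *For all $X$, $g$, $\sigma$, $\beta$ and $c$,*

$$[\overline{\mathcal M}]_c=\sum_{\Gamma,(\sigma_e)}\frac{2^{2g-1-h^1(\Gamma)}}{\#\operatorname{Aut}\Gamma}\,\iota_{\Gamma*}\Big(\prod_ve^{\varkappa_v}\prod_ie^{-r_{\sigma_i}(\psi_i)}\prod_e\frac{1-e^{-r_{\sigma_e}(\psi_e)-r_{\sigma_e}(\psi_e')}}{\psi_e+\psi_e'}\cap[\overline M_\Gamma]^{vir}\Big).$$

*The sum runs over all graphs and all types of edges for which every vertex has an even number of Ramond points.*

*Proof.* Apply $\mathsf s$ to Proposition 3.1.1. The logarithm of the class in Definition 2.3.2 is then

$$\varkappa-\sum_ir_{\sigma_i}(\psi_i)+\frac12\iota_*\xi,\qquad\xi=\frac{r_\sigma(\psi)+r_\sigma(\psi')}{\psi+\psi'}.$$

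We exponentiate as in Janda et al. (2017). The boundary of $\mathfrak M_{g,n}$ has normal crossings, and the branch of an edge $e$ has normal class $-\psi_e-\psi_e'$. By the excess intersection formula, $\exp(\frac12\iota_*\xi)$ is a sum over graphs with weights $1/\#\operatorname{Aut}\Gamma$, in which every edge carries

$$\sum_{k\ge1}\frac{\xi^k(-\psi_e-\psi'_e)^{k-1}}{k!}.$$

This is the stated edge factor. The class $\varkappa$ restricts to $\sum_v\varkappa_v$. For fixed types all these classes are pulled back from $\overline M_\Gamma$. By i) and iii), the map $p_*p^*$ on that part is multiplication by $\prod_e2\prod_v2^{2g_v-1}=2^{2g-1-h^1(\Gamma)}$. ∎

It remains to remove $\varkappa$. Write $\langle\dots\rangle^\varkappa$ for classical invariants with $e^\varkappa$ inserted, and $[\,\cdot\,]_+$ for the part with non-negative powers of $z$. The following is a variant of a result of Kabanov and Kimura (2001).

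**Lemma 3.2.2.** Let $\mathbf t^\sharp=[e^{-\rho/z}\mathbf t]_+$ and $\mathbf T=[z-ze^{-\phi/z}]_+$. If $\beta\ne0$ or $2g-2+n>0$, then

$$\langle\mathbf t_1,\dots,\mathbf t_n\rangle^\varkappa_{g,\beta}=\sum_{m\ge0}\frac1{m!}\langle\mathbf t_1^\sharp,\dots,\mathbf t_n^\sharp,\underbrace{\mathbf T,\dots,\mathbf T}_m\rangle_{g,\beta}.$$

*Proof.* Replace $\phi$ by $\epsilon\phi$. Both sides agree at $\epsilon=0$. We claim that both satisfy

$$\partial_\epsilon\langle\mathbf t_1,\dots,\mathbf t_n\rangle_\epsilon=\langle\mathbf t_1,\dots,\mathbf t_n,\phi\,e^{-\epsilon[\phi/z]_+}\rangle_\epsilon-\sum_i\langle\mathbf t_1,\dots,[\rho\,\mathbf t_i/z]_+,\dots,\mathbf t_n\rangle_\epsilon,$$

which determines all Taylor coefficients in $\epsilon$.

For the left side, write the derivative as an integral over the universal curve $\overline M_{g,n+1}(X,\beta)$. There $\pi^*\varkappa=\varkappa-[\phi/z]_+(\psi_{n+1})$ and $\pi^*\mathbf t_i(\psi_i)=\mathbf t_i(\psi_i)-D_i\,\pi^*[\mathbf t_i/z]_+(\psi_i)$, and $\phi(\psi_{n+1})$ restricts to $\rho$ on $D_i$. For the right side, use $\partial_\epsilon\mathbf t^\sharp=-[\rho\,\mathbf t/z]_+^\sharp$ and $\partial_\epsilon\mathbf T=(\phi\,e^{-\epsilon[\phi/z]_+})^\sharp$. ∎

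Every term of $\mathbf T$ has degree at least two, so the sum is finite for dimension reasons. Inserting the Künneth decomposition of the diagonal at the edges, we obtain:

**Corollary 3.2.3.** Every super Gromov–Witten invariant of genus $g$ is a universal polynomial in classical descendant invariants of genus at most $g$, whose insertions are multiplied by Chern classes of $X$. In particular it is invariant under deformations of $X$. Conversely, the top-dimensional part of $[\overline{\mathcal M}]_c$ for Neveu–Schwarz punctures is $2^{2g-1}[\overline M]^{vir}$.

### 3.3 Super quantum cohomology

In this section $g=0$ and all punctures have type NS. Then all edges have type NS, and the power of $2$ in Theorem 3.2.1 is $\frac12$. For $t,v,v',v''$ in the even cohomology $H^{ev}$ of $X$, we define the super quantum product by

$$\int_X(v\star^c_tv')\,v''=2\sum_{n,\beta}\frac{Q^\beta}{n!}\langle v,v',v'',t^n\rangle^c_{0,\beta},$$

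where $t^n$ stands for $n$ insertions of $t$. All series are formal in $Q$, $s$ and the insertions, and are Laurent polynomials in $z$ in each order. For dual bases $\alpha_j,\alpha^j$ of $H^{ev}$ put

$$J^c(\mathbf t)=-\frac z{c(-z/2)}+\mathbf t+2\sum_{n,\beta,j}\frac{Q^\beta}{n!}\Big\langle\mathbf t^n,\frac{\alpha_j}{-z-\psi}\Big\rangle^c_{0,\beta}\alpha^j.$$

For $c=1$ we obtain the classical product $\star_t$ and the classical function $J$, whose range is Givental's cone $\mathcal L$.

We recall its structure from Coates and Givental (2007). For $\tau\in H^{ev}$ let $\mathcal T_\tau$ be the module over series in non-negative powers of $z$ freely generated by the first derivatives of $J(\tau)$. Every point of $\mathcal L$ lies in $z\mathcal T_\tau$ for a unique $\tau$, and the tangent space there is $\mathcal T_\tau$. Conversely, all points of $z\mathcal T_\tau$ formally close to $-z$ lie on $\mathcal L$. Finally, $-z\partial_v\partial_{v'}J=\partial_{v\star_\tau v'}J$.

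**Proposition 3.3.1.** *The range of $J^c$ is $\Delta\mathcal L$, where $\Delta=e^{\rho/z+r_{\mathrm{NS}}(z)}$.*

*Proof.* Write $r=r_{\mathrm{NS}}$. Define $J^\varkappa$ like $J$, but with the brackets $\langle\dots\rangle^\varkappa$ and with $-z$ replaced by $o=-ze^{-r}/c(-z/2)$.

We first show $J^\varkappa(\mathbf t)=e^{\rho/z}J(\mathbf t^\sharp+\mathbf T)$. The non-negative parts agree because $-z+\mathbf T=o^\sharp$. Applied to $\alpha_j/(-z-\psi)$ as a series in $\psi$, the operation $\sharp$ is multiplication by $e^{\rho/z}$. By Lemma 3.2.2, the negative parts can thus differ only by terms with $\beta=0$ that are at most linear in $\mathbf t$. At $Q=0$ the space $\mathcal T_\rho$ consists of the non-negative series multiplied by $e^{-\rho/z}$. Hence $e^{\rho/z}\mathcal L$ contains $o$ and is tangent there to the space of non-negative series. So those terms vanish.

Next, let $\mathbf t'$ be the unique formal solution of

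$$\mathbf t'=e^{-r}\mathbf t+\sum\frac{Q^\beta}{n!}\Big\langle\mathbf t'^{\,n},\frac{1-e^{-r(z)-r(\psi)}}{z+\psi}\alpha_j\Big\rangle^\varkappa_{0,\beta}\alpha^j.$$

By iteration, $\mathbf t'$ is the sum of the contributions of all legs and subtrees that can be attached to a vertex in Theorem 3.2.1. Root each tree at the vertex with the last puncture. Then the negative part of $J^c(\mathbf t)$ is

$$\sum\frac{Q^\beta}{n!}\Big\langle\mathbf t'^{\,n},\frac{e^{-r(\psi)}\alpha_j}{-z-\psi}\Big\rangle^\varkappa_{0,\beta}\alpha^j.$$

The last two formulas give $J^c(\mathbf t)=e^{r(z)}J^\varkappa(\mathbf t')$. Both changes of variables are the identity modulo $s$ and hence invertible. ∎

**Theorem 3.3.2.** *There is an invertible formal change of coordinates $\tau(t)\equiv t$ modulo $s$ such that*

$$d\tau(v\star_t^cv')=d\tau(v)\star_{\tau(t)}d\tau(v').$$

*In particular, the super quantum product of any smooth projective variety is associative and has a unit. The small super quantum ring is isomorphic to the big quantum ring at $\tau(0)$.*

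*Proof.* Define $\tau(t)$ by $\Delta^{-1}J^c(t)\in z\mathcal T_{\tau(t)}$. Extending derivatives linearly over $z$, we have $\Delta^{-1}\partial_vJ^c=(\partial_{Pv}J)(\tau(t))$ for a matrix $P(t,z)\equiv1$ modulo $s$ without negative powers of $z$. A second derivative yields

$$-z\partial_v\partial_{v'}J^c=\partial_{v''}J^c,\qquad Pv''=d\tau(v)\star_\tau Pv'-z(\partial_vP)v'.$$

The left side of the first equation is $v\star_t^cv'+O(1/z)$, and $\partial_vJ^c=v+O(1/z)$. Hence $v''=v\star^c_tv'$. With $P_0=P|_{z=0}$ we obtain

$$P_0(v\star_t^cv')=d\tau(v)\star_\tau P_0v'.$$

The left side is symmetric in $v$ and $v'$. Taking $v'=P_0^{-1}1$ shows that $d\tau(v)=e\star_\tau P_0v$ for $e=d\tau(P_0^{-1}1)$. Multiplying the displayed equation by $e$ proves the claim. ∎

### 3.4 Projective spaces

Let $h$ be the hyperplane class of $\mathbb P^m$ and $(\frac12)_d=\prod_{k=1}^d(k-\frac12)$.

**Theorem 3.4.1.** *For $X=\mathbb P^m$ and every $c$, the series*

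$$I^c=-\frac z{c(-z/2)}\sum_{d\ge0}Q^d\prod_{k=1}^d\Big(\frac{c(h-(k-\frac12)z)}{h-kz}\Big)^{m+1}$$

*lies in the range of $J^c$. The Euler classes of the vector bundles $N$ on the spaces of one-pointed stable spin maps of genus zero and degree $d$ satisfy*

$$1+\sum_{d\ge1}Q^d\operatorname{ev}_*\frac{e(N)}{z-\psi}=\frac1{I_0(Q)}\sum_{d\ge0}Q^d\prod_{k=1}^d\Big(\frac{h+(k-\frac12)z}{h+kz}\Big)^{m+1},$$

*where $I_0(Q)=\sum_dQ^d\big((\tfrac12)_d/d!\big)^{m+1}$.*

*Proof.* The series $-z\sum Q^d\prod_{k=1}^d(h-kz)^{-m-1}$ lies on $\mathcal L$ (Givental 1996). A point stays on $\mathcal L$ if its term of degree $d$ is multiplied by $e^{\Psi(h-dz,z)/z}$, for any formally small power series $\Psi$. See Givental (2015, Theorem 1) and Coates et al. (2009, Section 4), whose argument we follow.

Put $G(x)=\mathsf s\big(e^x/(2\sinh\frac z2)\big)$. Then $G(x)-G(x-z)=s(x-z/2)$. Since $\gamma=(m+1)e^h-2$, we have $\log\Delta=(m+1)G(h)-2G(0)$. Multiply the term of degree $d$ by $e^{2G(0)-(m+1)G(h-dz)}/c(-z/2)$, and then apply $\Delta$. The result is $I^c$, so the first claim follows from Proposition 3.3.1.

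Now let $c(x)=1+x/\kappa$. The series $\tilde I=I_0(Q/\kappa^{m+1})^{2\kappa/z-1}I^c$ also lies in $\Delta\mathcal L$. In each degree, $(1-z/2\kappa)\tilde I+z$ is a Laurent polynomial in $z$ that is bounded as $z\to\infty$. It vanishes at $z=2\kappa$, since there the exponent of $I_0$ is zero and the factor with $k=1$ is a multiple of $h^{m+1}=0$. Consequently $\tilde I=-z/c(-z/2)+O(1/z)$, that is, $\tilde I=J^c(0)$.

The rank of $N$ is $d(m+1)-1$. Replace $Q$ by $\kappa^{m+1}Q$, divide by $2\kappa$, set $\kappa=0$ and change the sign of $z$. ∎

We have $\prod_{k=1}^{2d}(2h+kz)=4^d\prod_{k=1}^d(h+kz)(h+(k-\frac12)z)$. The sum on the right is therefore the hypergeometric series of the intersection of $m+1$ quadrics in $\mathbb P^{2m+1}$, in the variable $Q/4^{m+1}$. Note that no mirror map appears: the Novikov variable of the super theory is the complex modulus of the mirror family.

## 4 Target curves

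In this chapter $X$ is a curve with Euler characteristic $\chi$ and point class $\mathrm{pt}$. In Section 4.1 we integrate the Virasoro constraints of the classical theory. In Section 4.2 we evaluate the graph formula on the result.

### 4.1 Classical descendants

Let $\mathcal Z(\mathbf t)=\exp\sum u^{2g-2}Q^d\langle\mathbf t^n\rangle_{g,d}/n!$ for $\mathbf t=t^0(z)+t^1(z)\,\mathrm{pt}$ with $t^0=O(z^2)$. With $h_l=1+\dots+\frac1l$, define linear maps by $\mathcal Bz^l=y^l/l!$ and $\mathcal B'z^l=h_ly^l/l!$. Put

$$x=\mathcal B(z-t^0),\qquad U=\mathcal B(zt^1),\qquad W=\mathcal B'(z-t^0)-x-x\log(y/x).$$

We regard $y$, $U$ and $W$ as power series in $x$. A partition $\lambda$ defines a linear functional on such series by

$$\mu_\lambda(e^{vx})=b_{\mathrm{NS}}(uv)+\sum_{i\ge1}\big(e^{uv(\lambda_i-i+1/2)}-e^{uv(-i+1/2)}\big).$$

Note that $\mu_\lambda(1)=0$. The shape of the following formula is suggested by the matrix model of Eguchi and Yang (1994).

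**Lemma 4.1.1.** We have

$$\mathcal Z(\mathbf t)=\sum_\lambda\frac{Q^{|\lambda|}}{(u^{|\lambda|}\operatorname{hk}(\lambda))^\chi}\exp\Big(\frac1u\mu_\lambda(U+\chi W)+\frac\chi2\,\mu_\lambda^{\otimes2}\log\frac{y-y'}{x-x'}\Big).$$

*Proof.* By the dimension constraint we may set $u=1$. For $t^0=0$ we have $y=x$ and $W=0$, and the formula is Theorem 1 of Okounkov and Pandharipande (2006).

Write $z-t^0=\sum x_lz^l$, $t^1=\sum t^1_lz^l$ and $\partial_l=\partial/\partial t^1_l$. By Theorem 3 of the same paper, $\mathcal Z$ is annihilated for $k\ge1$ by

$$\delta_k-\chi\sum_{l\ge1}\frac{(k+l)!}{(l-1)!}(h_{k+l}-h_{l-1})\,x_l\,\partial_{k+l-1}+\frac\chi2\sum_{l=0}^{k-2}(l+1)!\,(k-l-1)!\,\partial_l\partial_{k-l-2}.$$

Here $\delta_k$ is the vector field in the $x_l$ and $t^1_l$ that acts on both $x(y)$ and $U(y)$ as $y^{k+1}\partial_y$. Since $x_1=1$, these equations determine $\mathcal Z$ from its value at $t^0=0$. We check that each summand satisfies them.

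At fixed $x$ we have $\delta_ky=-y^{k+1}$ and $\delta_kU=0$. It follows that

$$\delta_kW=\sum_l(h_{k+l}-h_{l-1})\frac{x_l\,y^{k+l}}{(l-1)!},\qquad\delta_k\log\frac{y-y'}{x-x'}=-\sum_{i+j=k}y^iy'^j.$$

On the other hand, $\partial_l$ multiplies the summand by $\mu_\lambda(y^{l+1})/(l+1)!$. The linear term of the operator thus cancels the variation of $W$. Since $\mu_\lambda(1)=0$, the quadratic term cancels the variation of the logarithm. ∎

### 4.2 The super partition function

Let $\mathcal Z^c$ be the exponential of the generating series of the super invariants, with weights $\hbar^{g-1}Q^d$ and with insertions $\theta_\sigma(z)\,\mathrm{pt}$ at the punctures of type $\sigma$. We use the notation of Section 4.1 with

$$u^2=4\hbar,\qquad z-t^0=\frac z{c(-z/2)}.$$

Furthermore, let $\varrho_\sigma=\mathsf s(zb_\sigma)/z$ and $\ell_\sigma=-\mathcal B(z\varrho_\sigma)$, and put

$$\begin{aligned}U_\pm&=\mathcal B(z\theta_{\mathrm{NS}}\pm z\theta_{\mathrm R}),&\mathsf K_+&=\log\frac{y-y'}{x-x'}+\tfrac12(\ell_{\mathrm{NS}}+\ell_{\mathrm R})(y-y'),\\ \Phi&=W+\mathcal B\Big(\frac{z^2\varrho_{\mathrm{NS}}}{c(-z/2)}\Big),&\mathsf K_-&=\tfrac12(\ell_{\mathrm{NS}}-\ell_{\mathrm R})(y-y').\end{aligned}$$

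**Theorem 4.2.1.** *For every curve and every $c$,*

$$\mathcal Z^c=\sum_{\lambda,\nu}Q^{|\lambda|+|\nu|}A^c(\lambda,\nu)^\chi\exp\frac{\mu_\lambda U_++\mu_\nu U_-}u,$$

*where*

$$A^c(\lambda,\nu)=\frac{\exp\big(\frac1u(\mu_\lambda+\mu_\nu)\Phi+\frac12(\mu_\lambda^{\otimes2}+\mu_\nu^{\otimes2})\mathsf K_++(\mu_\lambda\otimes\mu_\nu)\mathsf K_-\big)}{u^{|\lambda|+|\nu|}\operatorname{hk}(\lambda)\operatorname{hk}(\nu)}.$$

*Proof.* Here $\gamma=\chi\,\mathrm{pt}$, so $\rho=0$ and $r_\sigma=\chi\varrho_\sigma\,\mathrm{pt}$. Consequently,

$$\mathbf T=t^0+\frac{\chi z\varrho_{\mathrm{NS}}}{c(-z/2)}\,\mathrm{pt}=O(z^2).$$

For $\beta=0$ and $2g-2+n\le0$, the right side of Lemma 3.2.2 vanishes, because $2m>3g-3+n+m$ for $m\ge1$.

In Theorem 3.2.1, a vertex with $n_{\mathrm R}$ Ramond points has the weight $4^{g_v-1}(1+(-1)^{n_{\mathrm R}})$ and an edge has the weight $2$. The exponential generating series of the vertices, with insertions $\mathbf t_\sigma$, is therefore

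$$\mathcal Z(\mathbf T+\mathbf t_{\mathrm{NS}}+\mathbf t_{\mathrm R})\,\mathcal Z(\mathbf T+\mathbf t_{\mathrm{NS}}-\mathbf t_{\mathrm R}).$$

The leg factors act trivially on multiples of $\mathrm{pt}$. An edge inserts $\chi\,\mathrm{pt}\otimes\mathrm{pt}\cdot(\varrho_\sigma(z)+\varrho_\sigma(z'))/(z+z')$. By Wick's theorem, the sum over graphs is obtained by applying $\exp\hbar(\mathcal D_{\mathrm{NS}}+\mathcal D_{\mathrm R})$, where $\mathcal D_\sigma$ is the second derivative in $\mathbf t_\sigma$ along this tensor.

By Lemma 4.1.1, the derivative in the direction $z^i\,\mathrm{pt}$ multiplies the summand $(\lambda,\nu)$ by $u^{-1}(\mu_\lambda\pm\mu_\nu)(y^{i+1})/(i+1)!$, with the upper sign for type NS. For even $m$,

$$\sum_{i+j=m-2}(-1)^i\frac{y^{i+1}y'^{j+1}}{(i+1)!\,(j+1)!}=\frac{y^m+y'^m-(y-y')^m}{m!}.$$

Functions of only one of the two variables are annihilated. Hence $\hbar\mathcal D_\sigma$ acts on the summand by the scalar $\frac\chi4(\mu_\lambda\pm\mu_\nu)^{\otimes2}\ell_\sigma(y-y')$. Collecting terms gives the formula. ∎

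Without punctures, the rank of $N$ and the virtual dimension of $\overline S$ both equal $2g-2+d\chi$. For $c(x)=1+x$, the invariant $F_{g,d}=\langle\,\rangle^c_{g,d}$ is thus the virtual Euler number of $N$.

**Corollary 4.2.2.** With $A_{\mathsf m}$ from (1.1) and $\mathsf m(\xi)=\exp\big(2\int_{-1/2}^{1/2}\log(\xi+v)\,dv\big)$, expanded at $a=\infty$,

$$\exp\sum_{g\ge0,\,d\ge1}a^{2-2g}Q^dF_{g,d}=\sum_{\lambda,\nu}Q^{|\lambda|+|\nu|}A_{\mathsf m}(\lambda,\nu)^\chi.$$

*Proof.* We have to show $A^c(\lambda,\nu)/A^c(\emptyset,\emptyset)=A_{\mathsf m}(\lambda,\nu)$ for $u=2/a$. Put $Y=e^{y/2}$, so that $x=2(Y-1)$. Since $s_m=-(m-1)!$ for even $m$, we have $\ell_\sigma'=b_\sigma$, that is,

$$\ell_{\mathrm{NS}}=\log\frac{\tanh(y/4)}{y/4},\qquad\ell_{\mathrm R}=\log\frac{\sinh(y/2)}{y/2}.$$

Up to sums of functions of one variable, this gives $\mathsf K_+=0$ and $\mathsf K_-=-\log\frac{Y+Y'}2$.

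The operator $2\partial_y-1$ sends $x$ to $2$, $\mathcal B'(z-t^0)$ to $2x/y$, and $\Phi-W$ to $-2\ell_{\mathrm{NS}}$. Hence it sends $\Phi$ to $x+2\log\frac{Y+1}2$. As $\Phi(0)=0$,

$$\Phi=4Y\log Y-2(Y+1)\log\tfrac{Y+1}2-x,\qquad\frac{d\Phi}{dx}=2\log Y-\log\tfrac{Y+1}2.$$

The functional $\mu_\lambda-\mu_\emptyset$ is a sum over the boxes of $\lambda$, each contributing the difference of the evaluations at $Y=(\xi_\square\pm\frac12)/a$. Abbreviate $M(\xi)=\exp\int_{-1/2}^{1/2}\log\frac{a+\xi+v}{2a}\,dv$. Through $\Phi$ and the power of $u$, a box contributes $\mathsf m(\xi)/(2aM(\xi))$. Through $\mathsf K_-$, paired with $\mu_\emptyset$, it contributes $2aM(\xi)/(a+\xi)$, because $2\sinh(v/2)\,b_{\mathrm{NS}}(v)=1-2\sinh(v/2)/v$. The product is $\mathsf m(\xi)/(a+\xi)$. A box of $\lambda$ and a box of $\nu$ contribute a second difference of $\mathsf K_-$, which is the last factor in (1.1). ∎

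## 5 The projective line and Painlevé VI

In this chapter $X=\mathbb P^1$, and $\mathbb C^*$ acts with tangent weights $\pm w$. Let $F_{g,d}(\kappa,w)$ be the equivariant integral of $\kappa^{\operatorname{rk}N}c(N)$ over the unpunctured space $\overline S$, for $c(x)=1+x/\kappa$. It is a power series in $w/\kappa$ with constant term $F_{g,d}$.

We show in Section 5.1 that the auxiliary weight $\kappa$ can be set to zero instead. The vertex terms are evaluated in Section 5.2 and summed in Section 5.3.

### 5.1 Localization

Let $\overline S_{g,n}$ be the stack of stable spin curves with $n$ Neveu–Schwarz punctures and $N_{g,n}$ its normal bundle. Write $\mathsf c$ for the total Chern class and $\mathbb E$ for the Hodge bundle. We define

$$V_g(d_1,\dots,d_n)=\prod_i\frac{(\frac12)_{d_i}}{(d_i-1)!}\int_{\overline S_{g,n}}\frac{e(N_{g,n})\,\mathsf c(\mathbb E^\vee)\,\mathsf c(R\pi_*L)}{\prod_i(1-d_i\psi_i)}.$$

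For $(g,n)=(0,1)$ and $(0,2)$ the integral is to be read as $1/d_1$ and $1/(2d_1+2d_2)$ respectively.

**Proposition 5.1.1.** *The function $F_{g,d}(\kappa,w)$ is rational and regular at $\kappa=0$, and*

$$F_{g,d}(0,w)=\sum_G\frac1{\#\operatorname{Aut}G}\prod_e\frac2{d_e}\prod_vV_{g_v}\big((d_e)_{e\ni v}\big).$$

*The sum runs over connected bipartite graphs with vertex genera $g_v$ and edge degrees $d_e\ge1$, of total genus $g$ and total degree $d$.*

*Proof.* We pull back the localization formula of Graber and Pandharipande (1999) along $p$. The fixed loci are indexed by the graphs $G$, and an edge is a cover of degree $d_e$ branched over $0$ and $\infty$. The classical contribution is $1/(\#\operatorname{Aut}G\prod d_e)$ times the following factors over $0$, and the same factors with $-w$ over $\infty$:

- $\prod_{k=1}^{d_e}(kw/d_e)^{-1}$ for each end of an edge,
- $w^{-1}e(\mathbb E^\vee\otimes\mathbb C_w)\prod_iw/(w/d_i-\psi_i)$ for a stable vertex,
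- $w/d_1$ or $w/(w/d_1+w/d_2)$ for an unstable vertex of valence one or two.

Split $N$ by (2.4.2) at all nodes lying on non-contracted components. A stable vertex contributes the vector bundle $N_{g_v,\sigma}$ and the class $R\pi_*L\otimes\mathbb C_{\pm w}$. An edge contributes the vector space of sections of the cokernel of $df$. A Ramond node contributes the factor $\kappa/(\kappa\pm w)$. Thus all factors are regular at $\kappa=0$, and only terms in which these nodes have type NS survive.

At an end of an edge which is a node, the cokernel of $df$ has the weights $(k-\frac12)w/d_e$ for $1\le k\le d_e$. At a smooth end the weight $w/2d_e$ is missing. By i) and iii), each node gives a factor $2$ and each edge a factor $\frac12$. All powers of $w$ cancel. An edge is left with $1/2d_e$, and a vertex of valence $n$ with $2^nV_{g_v}$. ∎

### 5.2 An ELSV formula for a Jacobi ensemble

Consider the probability measure on $[0,1]^{\mathsf n}$ proportional to $\prod_{i<j}(x_i-x_j)^2\prod_ix_i^{-1/2}dx_i$, and put $a=\mathsf n-\frac14$. Let $C(d_1,\dots,d_n)$ be the joint cumulant of the power sums $P_{d_1},\dots,P_{d_n}$. Such cumulants count monotone Hurwitz covers, see Gisonni, Grava, and Ruzza (2020).

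**Theorem 5.2.1.** *For large $\mathsf n$, the cumulant $C(d_1,\dots,d_n)$ is a rational function of $a$ with expansion $\sum_ga^{2-2g-n}V_g(d_1,\dots,d_n)$ at $a=\infty$.*

*Proof.* We show that both sides solve the same loop equations.

*Step 1: the loop equations.* Set $C(0)=a$, and $C(0,\dots)=0$ if there are further arguments. For a list $I$ of positive integers put

$$\mathcal Q_k(I)=\sum_{i+j=k}\Big(C(i,j,I)+\sum_{I_1\sqcup I_2=I}C(i,I_1)C(j,I_2)\Big)+\sum_{d\in I}d\,C(k+d,I\setminus d).$$

The divergence of $\sum_i x_i^{k+1}\partial_i$ with respect to the measure is $\sum_{i+j=k}P_iP_j-\frac12P_k$. Integration by parts with $\sum_i x_i^{k+1}(1-x_i)\partial_i$ therefore gives

$$\mathcal Q_k(I)-\mathcal Q_{k+1}(I)=\tfrac1{16}\,\delta_{k,0}\,\delta_{I,\emptyset}\qquad(k\ge0).\tag{5.2.2}$$

Among the terms of highest total degree, $C(k+1,I)$ occurs with the coefficient $2a$. All other such terms are products of lower cumulants or have constant coefficients. By induction on the total degree, (5.2.2) has at most one solution in $\mathbb Q((1/a))$. It is rational and equals the cumulants for large $\mathsf n$.

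*Step 2: a solution by topological recursion.* Consider

$$x=\frac1{1-\zeta^2},\qquad\omega_{0,1}=\frac{2\,d\zeta}{1-\zeta^2},\qquad\omega_{0,2}=\frac{d\zeta_1d\zeta_2}{(\zeta_1-\zeta_2)^2}.$$

We run the topological recursion at $\zeta=0$, the only zero of $d\log x$. The stable $\omega_{g,n}$ are symmetric combinations of products of the forms $d\zeta_i/\zeta_i^{2k+2}$, $k\ge0$. They are characterized by the condition that

$$\omega_{g-1,n+1}(\zeta,-\zeta,\zeta_I)+\sum_{g_1+g_2=g,\ I_1\sqcup I_2=I}\omega_{g_1}(\zeta,\zeta_{I_1})\,\omega_{g_2}(-\zeta,\zeta_{I_2})\tag{5.2.3}$$

is holomorphic at $\zeta=0$. Define

$$W(x_1,\dots,x_n)\prod dx_i=\sum_ga^{2-2g-n}\omega_{g,n}-\delta_{n,2}\frac{dx_1dx_2}{(x_1-x_2)^2}.$$

We have $\omega_{0,2}(\zeta_1,\zeta_2)+\omega_{0,2}(-\zeta_1,\zeta_2)=dx_1dx_2/(x_1-x_2)^2$, and all other $\omega_{g,n}$ are odd in each variable. Summed over $g$, the expression (5.2.3) is therefore $-\mathsf q\,dx^2\prod_{j\in I}dx_j$ with

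$$\mathsf q=W(x,x,x_I)+\sum W(x,x_{I_1})W(x,x_{I_2})+\sum_{j\in I}\frac{W(x,x_{I\setminus j})}{(x-x_j)^2}.$$

As (5.2.3) is even in $\zeta$, each coefficient of $\mathsf q$ is rational in $x$. We compute the finite residues of $x^{k+1}(1-x)\,\mathsf q\,dx$.

- At $x=1$ there is none, because $\mathsf q$ has at most a simple pole.
- At $x=0$, that is $\zeta=\infty$, the only singular term of (5.2.3) is $\omega_{0,2}(\zeta,-\zeta)$. It contributes $1/(16x^2(x-1)^2)$ to $\mathsf q$, so the residue is $\frac1{16}\delta_{k,0}\delta_{I,\emptyset}$.
- At $x=x_j$ the residue is $\partial_{x_j}\big(x_j^{k+1}(1-x_j)W(x_I)\big)$.

Their sum is the coefficient of $1/x$ at infinity. Expanding at $\zeta_i=1$, this says that the coefficients of $\prod x_i^{-d_i-1}$ in $W$ satisfy (5.2.2). By Step 1 they are the cumulants.

*Step 3: intersection numbers.* Let $\Theta_{g,n}=(-1)^n2^{g-1+n}p_*e(N_{g,n})$ be the class of Norbury (2023). Its descendant partition function is the Brézin–Gross–Witten tau function (Chidambaram, Garcia-Failde, and Giacchetto 2025). We combine this with Chekhov and Norbury (2019, Theorem 1), in the Laplace transform notation of Eynard (2014). For one ramification point the statement is the following.

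Let $\mathsf x=\eta^2/2$ in a local coordinate $\eta$, and let $\omega_{0,1}=(y_0+O(\eta))\,d\eta$ with $y_0\neq0$. Put $d\xi_0=(\omega_{0,2}/d\eta)|_{\eta=0}$ and $\xi_k=(-d/d\mathsf x)^k\xi_0$. Denote by $\mathcal G$ the formal Gaussian integral $(2\pi z)^{-1/2}\int e^{-\mathsf x/z}(\,\cdot\,)$. Suppose that

$$d_1\frac{\omega_{0,2}}{d\mathsf x_1}+d_2\frac{\omega_{0,2}}{d\mathsf x_2}=-d\xi_0\,d\xi_0,\qquad\frac{\mathcal G(\omega_{0,1})}{y_0}=-z\,\mathcal G(d\xi_0)=\exp\Big(-\sum_{m\text{ odd}}r_mz^m\Big).$$

Then, with Mumford's classes $\mathsf M_m=\kappa_m-\sum_i\psi_i^m+\frac12\iota_*\frac{\psi^m+\psi'^m}{\psi+\psi'}$,

$$\omega_{g,n}=(-y_0)^{2-2g-n}\sum_{k_1,\dots,k_n}\int_{\overline M_{g,n}}\Theta_{g,n}\,e^{\sum r_m\mathsf M_m}\prod_i\psi_i^{k_i}\,d\xi_{k_i}(\zeta_i).\tag{5.2.4}$$

We apply this to $\mathsf x=\log x$, so that $y_0=\sqrt2$ and $\xi_0=-1/(\sqrt2\zeta)$. The first hypothesis follows from $d/d\mathsf x=\frac12(\zeta^{-1}-\zeta)\partial_\zeta$. The two Gaussian integrals agree by partial integration, since $\omega_{0,1}=-\sqrt2\,\xi_0\,d\mathsf x$. By the Beta integral, their value is the asymptotic series of $z^{-1/2}\Gamma(1/z)/\Gamma(1/z+\frac12)$. Stirling's formula gives, in terms of Bernoulli polynomials,

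$$r_m=\frac{B_{m+1}(\frac12)-B_{m+1}}{m(m+1)}.$$

On the other hand, the computation of $\Upsilon$ in Proposition 3.1.1 shows that $\operatorname{ch}_mR\pi_*L=B_{m+1}(\frac12)\,\mathsf M_m/(m+1)!$, up to classes supported on curves with a Ramond node. Those classes are annihilated by $e(N_{g,n})$, because of the summand $L_e$ in (2.4.2). Together with Mumford's formula for $\operatorname{ch}\mathbb E$, this yields

$$p_*\big(e(N_{g,n})\,\mathsf c(\mathbb E^\vee)\,\mathsf c(R\pi_*L)\big)=(-1)^n2^{1-g-n}\,\Theta_{g,n}\,e^{\sum r_m\mathsf M_m}.$$

Finally, at $\zeta=1$ we have $d\xi_k=2^{-1/2}\sum_{d\ge1}\frac{(1/2)_d}{(d-1)!}d^kx^{-d-1}dx$. Inserting this in (5.2.4), the coefficients of the stable $\omega_{g,n}$ are the numbers $V_g$. For $(0,1)$ the same follows from $\omega_{0,1}=dx/\sqrt{x(x-1)}$, and for $(0,2)$ from the first hypothesis above. ∎

### 5.3 The conformal block

We recall the correspondence of Alday, Gaiotto, and Tachikawa (2010), proved by Alba et al. (2011), at central charge one. Consider the four-point Virasoro block with internal dimension $a^2$ and external dimensions $\theta_0^2,\theta_t^2,\theta_1^2,\theta_\infty^2$ at $0,Q,1,\infty$, normalized to have constant term $1$. It equals

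$$(1-Q)^{2\theta_t\theta_1}\sum_{\lambda,\nu}Q^{|\lambda|+|\nu|}A_1(\lambda,\nu)^2\prod_{\square\in\lambda\sqcup\nu}\big((\theta_t\pm\xi_\square)^2-\theta_0^2\big)\big((\theta_1\pm\xi_\square)^2-\theta_\infty^2\big),$$

with the upper sign for the boxes of $\lambda$. The sum is the instanton partition function of Nekrasov (2003) for $SU(2)$ with four flavours, written with the second partition transposed.

**Theorem 5.3.1.** *Let $\mathsf m(\xi)=\xi^2-\frac1{16}$. Then*

$$Z(a,Q):=\exp\sum_{g\ge0,\,d\ge1}a^{2-2g}Q^dF_{g,d}(0,w)=\sum_{\lambda,\nu}Q^{|\lambda|+|\nu|}A_{\mathsf m}(\lambda,\nu)^2.$$

*That is, $Z(a,Q)$ is the Virasoro conformal block with central charge $1$, internal dimension $a^2$ and external dimensions $\frac1{16},0,0,\frac1{16}$.*

*Proof.* By Proposition 5.1.1 and Theorem 5.2.1, $Z$ is a sum over possibly disconnected bipartite graphs, with cumulants at the vertices and $2Q^d/d$ on the edges. Take two independent copies of the ensemble. By the moment–cumulant formula and the Cauchy identity for Schur polynomials,

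$$Z=\mathbf E\exp\Big(2\sum_d\frac{Q^d}dP_dP_d'\Big)=\sum_{\lambda,\nu}Q^{|\lambda|+|\nu|}\,\mathbf E(s_\lambda s_\nu)^2$$

in each degree, for large $\mathsf n$.

The expectation is a special case of an integral of Kadell (1993), and we compute it directly. Put $l_i=\lambda_i+\mathsf n-i$ and $l'_j=\nu_j+\mathsf n-j$. Up to a factor independent of $\lambda$ and $\nu$, the expectation equals

$$\det\Big(\int_0^1x^{l_i+l_j'-1/2}dx\Big)=\frac{\prod_{i<j}(l_i-l_j)(l_i'-l_j')}{\prod_{i,j}(l_i+l_j'+\frac12)}.$$

Divide by the value for the empty partitions. By the hook-content formula, the numerator gives $\prod_\square(\xi_\square+\frac14)/(\operatorname{hk}(\lambda)\operatorname{hk}(\nu))$. In the denominator, add the boxes one at a time. The products telescope to $(\xi_\square-\frac14)/(a+\xi_\square)$ for each box, and to the last factor of (1.1) for each pair $\square\in\lambda$, $\square'\in\nu$. Hence $\mathbf E(s_\lambda s_\nu)=A_{\mathsf m}(\lambda,\nu)$.

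The last claim is the case $\theta_t=\theta_1=0$, $\theta_0=\theta_\infty=\frac14$ of the formula recalled above. ∎

In particular, the sum over all genera in a fixed degree is a rational function of $a$. We can therefore apply the formula of Gamayun, Iorgov, and Lisovyy (2012), proved by Iorgov, Lisovyy, and Teschner (2015). Let $\mathsf G$ be the Barnes function.

**Corollary 5.3.2.** For generic $a$ and $\varsigma$, the series

$$\sum_{b\in a+\mathbb Z}\varsigma^{\,b-a}\,\frac{\prod_{\pm,\pm}\mathsf G(1\pm\frac14\pm b)^2}{\mathsf G(1+2b)\,\mathsf G(1-2b)}\;Q^{b^2-1/16}\,Z(b,Q)$$

is the general tau function of Painlevé VI with parameters $(\theta_0,\theta_t,\theta_1,\theta_\infty)=(\frac14,0,0,\frac14)$.

**Example 5.3.3.** In degree one, $\sum_ga^{2-2g}F_{g,1}(0,w)=\frac12a^2-\frac1{16}+\frac1{512}a^{-2}$. In genus zero $N$ is a vector bundle, so the two definitions of its Euler number agree. Both Corollary 4.2.2 and Theorem 5.3.1 give $\frac12Q+\frac{13}{64}Q^2+\cdots$, and the same numbers arise independently as the coefficient of $h/z$ in Theorem 3.4.1. In positive genus, contracted components carry odd obstructions and the two definitions differ. For instance, $F_{1,1}=-\frac1{12}$.
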